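\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{A Short Proof of the Dimension Theorem for Unitary and
Euclidean Representations of a Quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\F}{{\mathbb F}}
\newcommand{\supp}{\mathop{\rm supp}\nolimits}
\newcommand{\arr}{\bullet\!\to\!\bullet}

\begin{document}
\maketitle

\begin{abstract}
Sergeichuk found the dimensions of all indecomposable unitary and
Euclidean representations of a quiver by means of a theory of
canonical forms. We give an elementary proof of his theorem that
treats the complex and real cases together. Put the matrices at one
vertex side by side and append a row that is orthogonal to all
existing rows. Unless the length of this row takes one of finitely
many values, an indecomposable representation stays indecomposable.
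Starting from $1\times1$ matrices, this step reaches every admissible
dimension, except for the quiver with a single loop, where a Jordan
block suffices.
\end{abstract}

\section{Introduction}

Following Gabriel \cite{Gab}, one records the shape of a system of
linear mappings by a {\it quiver}, a finite directed graph in which
loops and multiple arrows are allowed. A {\it representation} places a
finite dimensional vector space at every vertex and a linear mapping
along every arrow. It is called {\it unitary} ({\it Euclidean}) if the
spaces are complex (real) and carry inner products. Such
representations are compared by isometries of the spaces, and their
direct sums are orthogonal. The {\it dimension} of a representation of
a quiver $Q$ with vertices $1,\dots,p$ is the vector
$z=(z_1,\dots,z_p)$ of dimensions of its spaces.

Without inner products, the dimensions of indecomposable
representations were described by Kac \cite{Kac}. With inner products,
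they were described by Sergeichuk
\cite[Theorems 3.2 and 4.1(c)]{Ser}. Let $m_{ij}$ count the arrows
that join $i$ and $j$, in either direction, and put $M_Q=[m_{ij}]$.
For a connected quiver $Q\notin\{\bullet,\ \arr\}$ and positive
integers $z_1,\dots,z_p$, his theorem says that $z$ is the dimension
of an indecomposable unitary (Euclidean) representation exactly when
$$
zM_Q\ge z,
$$
where vectors are compared coordinatewise.

The proof in \cite{Ser} rests on Littlewood's reduction algorithm
\cite{Lit}. The algorithm yields a decomposition theorem and a
description of all isometries of a representation onto itself. These
are used to raise the dimension by one at a vertex, with separate
constructions for vertices with and without loops. The Euclidean case
is then deduced through a study of complexification. The unitary case
can also be derived from Le Bruyn and Procesi's description \cite{LP}
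of the dimensions of simple representations. To do so, one adds a
reverse arrow for each arrow $\alpha$ and notes that the
representations $(A_\alpha,A_\alpha^*)$ of the doubled quiver are
Zariski dense. That route leaves the difficulty in the cited theorem.

Our only tool is the fact that an orthoprojector commuting with a
representation also commutes with the Gram matrix
$\sum A_\alpha A_\alpha^*$ at each vertex. (This is the matrix that is
required to be scalar in the theory of orthoscalar representations;
see \cite{KNR}.) We add a basis vector in such a way that it spans an
eigenspace of this matrix. Every commuting orthoprojector then
restricts to the old representation, where it is trivial.

In Section \ref{ss_proj} we recall the standard test for
indecomposability. In Section \ref{ss_dim} we state and prove
Sergeichuk's theorem for an arbitrary quiver. The plan of raising the
dimension one unit at a time, the statements of Lemmas \ref{l_nec} and
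\ref{l_row}, and the easy argument for Lemma \ref{l_nec} are his
\cite[Lemmas 3.2 and 3.3]{Ser}. What is new is the proof of Lemma
\ref{l_row}, which holds the whole difficulty. It uses no canonical
forms and no decomposition theorem, and it is the same for
$\mathbb C$ and $\mathbb R$ and for vertices with and without loops. A
short maximality argument takes the place of \cite[Lemma 3.1]{Ser}.
Nothing beyond elementary linear algebra is assumed.

In Section \ref{ss_par}, which is not needed for the theorem, we
deduce the total number of real parameters in an indecomposable
unitary representation.

\section{Unitary and Euclidean representations of a quiver}

Throughout, $\F$ is $\mathbb C$ in the unitary case and $\mathbb R$ in
the Euclidean case, and $X^*$ is the conjugate transpose of $X$. After
a choice of orthonormal bases, a representation $A$ of dimension $d$
(a {\it $d$ representation}) consists of matrices
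$A_\alpha\in\F^{d_j\times d_i}$, one for each arrow $\alpha:i\to j$.
Two $d$ representations $A$ and $A'$ are {\it isometric} if
$S_jA_\alpha=A'_\alpha S_i$ for all $\alpha:i\to j$ and some matrices
$S_i\in\F^{d_i\times d_i}$ with $S_i^*S_i=I$. We call $A$
{\it indecomposable} if $d\ne0$ and $A$ is not isometric to a direct
sum of two representations of nonzero dimensions.

\subsection{Projectors of a representation}\label{ss_proj}

A {\it projector} of a $d$ representation $A$ is a sequence
$P=(P_1,\dots,P_p)$ of matrices
$P_i=P_i^*=P_i^2\in\F^{d_i\times d_i}$ such that
\begin{equation}\label{e_comm}
P_jA_\alpha=A_\alpha P_i\qquad\text{for all }\alpha:i\to j.
\end{equation}
Every representation has the projectors ${\bf 0}=(0,\dots,0)$ and
${\bf 1}=(I,\dots,I)$.

\begin{lemma}\label{l_proj}
{\rm(a)} A representation of nonzero dimension is indecomposable if
and only if it has no projectors besides $\bf 0$ and $\bf 1$.

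{\rm(b)} The projectors do not change if an arrow $\alpha$ is reversed
and $A_\alpha$ is replaced by $A_\alpha^*$.
\end{lemma}

\begin{proof}
(a) Condition \eqref{e_comm} means that $A_\alpha$ maps the image of
$P_i$ into the image of $P_j$ and the kernel of $P_i$ into the kernel
of $P_j$. Thus projectors correspond to orthogonal decompositions of
the spaces $\F^{d_i}$ into two summands that are respected by all
$A_\alpha$, that is, to decompositions of $A$.

(b) Take adjoints in \eqref{e_comm}.
\end{proof}

\subsection{The set of dimensions of indecomposable representations}
\label{ss_dim}

For a vector $z$ of $p$ nonnegative integers, we write:
\begin{itemize}
\item $\supp(z)$ for the quiver formed by the vertices $i$ with
$z_i>0$ and all arrows between them;
\item $\Delta_i(z)=\sum_j m_{ij}z_j$ for the $i$th coordinate of
$zM_Q$, where a loop at $i$ is counted once in $m_{ii}$;
\item $e_1,\dots,e_p$ for the coordinate unit vectors.
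\end{itemize}
As in \cite{Ser}, let $D(Q)$ be the set of vectors of the following
kinds:
\begin{itemize}
\item[(i)] $e_1,\dots,e_p$;
\item[(ii)] $e_i+e_j$, where $m_{ij}=1$;
\item[(iii)] $z\ne0$ such that $zM_Q\ge z$ and $\supp(z)$ is connected
and differs from $\bullet$ and $\arr$.
\end{itemize}

\begin{theorem}[Sergeichuk]\label{t_main}
A quiver $Q$ has an indecomposable unitary $($Euclidean$)$
representation of dimension $d$ if and only if $d\in D(Q)$.
\end{theorem}

When working at a fixed vertex $i$, we may suppose by Lemma
\ref{l_proj}(b) that all arrows incident with $i$ end at $i$. Let them
be
$$
\alpha_1:j_1\to i,\quad\dots,\quad\alpha_l:j_l\to i,
$$
where $j_k=i$ if $\alpha_k$ is a loop. For a $z$ representation $A$,
we abbreviate $A_k:=A_{\alpha_k}$ and form the
$z_i\times\Delta_i(z)$ matrix
\begin{equation}\label{e_B}
B:=[A_1|\cdots|A_l].
\end{equation}
The next two lemmas deal with the cases in which $B$ has more rows
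than columns and more columns than rows.

\begin{lemma}\label{l_nec}
If $A$ is an indecomposable $z$ representation, then $z\in D(Q)$.
\end{lemma}

\begin{proof}
Taking $P_i=I$ on one component of $\supp(z)$ and $P_i=0$ elsewhere
gives a nonzero projector, so $\supp(z)$ is connected.

Suppose that $\Delta_i(z)<z_i$ for some $i$. Then there is no loop at
$i$, and $x^*B=0$ for some unit column $x$. The matrices $P_i=xx^*$
and $P_j=0$ $(j\ne i)$ form a nonzero projector. It must be $\bf 1$,
and so $z=e_i$.

Otherwise $zM_Q\ge z$, which excludes $\supp(z)=\bullet$. If
$\supp(z)$ is $\arr$, then the singular value decomposition splits $A$
into summands whose spaces have dimensions at most $1$, and so $z$ is
of kind (ii). In all other cases $z$ is of kind (iii).
\end{proof}

\begin{lemma}\label{l_row}
If $A$ is an indecomposable $z$ representation and $z_i<\Delta_i(z)$,
then $Q$ has an indecomposable representation of dimension $z+e_i$.
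\end{lemma}

\begin{proof}
Since \eqref{e_B} has more columns than rows, there is a row
$y=[y_1|\cdots|y_l]\ne0$, partitioned like $B$, with $By^*=0$. Scale
it so that the number $yy^*$ is not an eigenvalue of $BB^*$. Define a
$z+e_i$ representation $\tilde A$ by
$$
\tilde A_k:=\begin{bmatrix}A_k\\ y_k\end{bmatrix}
\ \text{ if }j_k\ne i,\qquad
\tilde A_k:=\begin{bmatrix}A_k&0\\ y_k&0\end{bmatrix}
\ \text{ if }j_k=i,
$$
keeping the matrices of all other arrows. Its Gram matrix at $i$ is
$$
H:=\sum_{k=1}^l\tilde A_k\tilde A_k^*
=\begin{bmatrix}B\\ y\end{bmatrix}
 \begin{bmatrix}B^*&y^*\end{bmatrix}
=\begin{bmatrix}BB^*&0\\ 0&yy^*\end{bmatrix}.
$$

Let $P$ be a projector of $\tilde A$. By \eqref{e_comm} and its
adjoint,
$$
P_i\tilde A_k\tilde A_k^*=\tilde A_kP_{j_k}\tilde A_k^*
=\tilde A_k\tilde A_k^*P_i,
$$
so $P_i$ commutes with $H$. The last coordinate axis is the eigenspace
of $H$ for the eigenvalue $yy^*$. Hence $P_i$ preserves this axis and,
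being selfadjoint, has the form $P'_i\oplus[s]$. Put $P'_j:=P_j$ for
$j\ne i$. Whether or not $\alpha_k$ is a loop, the equality
$P_i\tilde A_k=\tilde A_kP_{j_k}$ now reads
$$
P'_iA_k=A_kP'_{j_k},\qquad s\,y_k=y_kP'_{j_k}.
$$
The first equalities, together with \eqref{e_comm} for the unchanged
arrows, show that $P'$ is a projector of $A$. Thus $P'=\lambda{\bf 1}$
with $\lambda\in\{0,1\}$. The second equalities then give
$sy=\lambda y$, whence $s=\lambda$ and $P=\lambda{\bf 1}$. By Lemma
\ref{l_proj}(a), $\tilde A$ is indecomposable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_main}]
Necessity is Lemma \ref{l_nec}. Let $d\in D(Q)$. Replacing $Q$ by
$\supp(d)$, we may suppose that $Q$ is connected and
$d\ge u:=(1,\dots,1)$.

The $u$ representation with all $A_\alpha=[1]$ is indecomposable,
since \eqref{e_comm} makes all $P_i$ equal. If $Q$ is a single loop,
then a nilpotent Jordan block of any size is indecomposable: its
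kernel has dimension one, and each nonzero summand would contribute to
the kernel. These two observations cover the kinds (i) and (ii). They
leave only the case in which $dM_Q\ge d$ and $Q$ has at least two
arrows.

Among the dimensions $z$ of indecomposable representations that
satisfy $u\le z\le d$, choose a maximal one. By Lemma \ref{l_row},
\begin{equation}\label{e_max}
z_i<d_i\quad\Longrightarrow\quad\Delta_i(z)\le z_i.
\end{equation}
Suppose that $z_i<d_i$ for some $i$. Then
$\Delta_i(z)\le z_i<d_i\le\Delta_i(d)$, so some arrow $\alpha$ joins
$i$ to a vertex $j$ (possibly $j=i$) with $z_j<d_j$. Applying
\eqref{e_max} to both $i$ and $j$, we get
$$
z_j\le\Delta_i(z)\le z_i\le\Delta_j(z)\le z_j.
$$
Hence $\Delta_i(z)=z_j$ and $\Delta_j(z)=z_i$. As all coordinates of
$z$ are positive, no arrow other than $\alpha$ is incident with $i$ or
$j$. By connectedness, $\alpha$ is the only arrow of $Q$, a
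contradiction. Therefore $z=d$.
\end{proof}

For example, let $Q$ be $\arr\!\gets\!\bullet$ and $d=(1,2,1)$. We
start from $B=[1|1]$ and append $y=[t|-t]$ with real $t\ne0$, which
gives
$$
\tilde A_1=\begin{bmatrix}1\\ t\end{bmatrix},\qquad
\tilde A_2=\begin{bmatrix}1\\ -t\end{bmatrix}.
$$
The condition on $yy^*$ excludes $t=\pm1$. For these values the two
columns are orthogonal, and $\tilde A$ does decompose.

\subsection{The number of parameters in an indecomposable unitary
representation}\label{ss_par}

The unitary $d$ representations form the space ${\mathbb C}^N$, where
$N=\sum_{\alpha:i\to j}d_id_j$. Put $n=\sum d_i^2$.

\begin{corollary}\label{c_par}
Let $d\in D(Q)$. The indecomposable unitary $d$ representations form a
dense open subset of ${\mathbb C}^N$. Their isometry classes form a
smooth real manifold of dimension $2N-n+1$.
\end{corollary}

\begin{proof}
Let $E(A)$ be the real vector space of all sequences of Hermitian
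matrices that satisfy \eqref{e_comm}. Together with a sequence $S$, it
contains all real polynomials in $S$, and in particular the spectral
projectors of $S$. By Lemma \ref{l_proj}(a), $A$ is indecomposable if
and only if $E(A)={\mathbb R}{\bf 1}$. Equivalently, the linear system
\eqref{e_comm} in $n$ real unknowns has a nonzero minor of order
$n-1$. These minors are polynomials on
${\mathbb C}^N={\mathbb R}^{2N}$, and by Theorem \ref{t_main} they do
not all vanish identically. This proves the first assertion.

If $S$ is an isometry of an indecomposable $A$ onto itself, then $S$
and $S^*=S^{-1}$ satisfy \eqref{e_comm}. Hence $S+S^*$ and
$\sqrt{-1}\,(S-S^*)$ lie in $E(A)$, and $S$ is a multiple of $\bf 1$.
So the compact group $(U(d_1)\times\dots\times U(d_p))/U(1)$ of
dimension $n-1$ acts freely on the set of indecomposable
representations. It remains to use the fact that the quotient of a
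manifold $X$ by a smooth free action of a compact Lie group $G$ is a
smooth manifold of dimension $\dim X-\dim G$ \cite[Chapter 21]{Lee}.
\end{proof}

This agrees with \cite[Theorem 3.3]{Ser}, according to which a
canonical form in general position has $\sum d_i-1$ real and
$N+1-\frac12\sum d_i(d_i+1)$ complex parameters. Corollary \ref{c_par}
gives only the total. The division into real and complex parameters
refers to that particular canonical form, and we do not reprove it.

\begin{thebibliography}{9}

\bibitem{Gab}
P. Gabriel, Unzerlegbare Darstellungen I,
{\it Manuscripta Math.} 6 (1972) 71--103.

\bibitem{Kac}
V. G. Kac, Infinite root systems, representations of graphs and
invariant theory, {\it Invent. Math.} 56 (1980) 57--92.

\bibitem{KNR}
S. A. Kruglyak, L. A. Nazarova, A. V. Roiter, On the indecomposability
in the category of representations of a quiver and in its subcategory
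of orthoscalar representations, arXiv:math/0611385.

\bibitem{LP}
L. Le Bruyn, C. Procesi, Semisimple representations of quivers,
{\it Trans. Amer. Math. Soc.} 317 (1990) 585--598.

\bibitem{Lee}
J. M. Lee, {\it Introduction to Smooth Manifolds}, 2nd ed.,
Springer, 2013.

\bibitem{Lit}
D. E. Littlewood, On unitary equivalence,
{\it J. London Math. Soc.} 28 (1953) 314--322.

\bibitem{Ser}
V. V. Sergeichuk, Unitary and Euclidean representations of a quiver,
{\it Linear Algebra Appl.} 278 (1998) 37--62; arXiv:0709.2444.
Statements are cited by their numbers in the arXiv version.

\end{thebibliography}

\end{document}
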